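\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{Supersingular Weierstrass points on modular curves of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

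\begin{abstract}
Let $X$ be one of the modular curves $X_0(N)$ and $X(N)$, with $N$ larger than an absolute constant, and let $p$ be any prime dividing $N$. We show that every supersingular point modulo $p$ lifts to a Weierstrass point of $X$, and that these lifts carry a positive proportion of the total Weierstrass weight. For $X_0(N)$ with $p$ dividing $N$ to an odd power, the proportion is at least $\frac{p-1}{p+1}-o(1)$. Earlier results of this kind required $N=pM$ with $X_0(M)$ of genus zero. We also treat the Drinfeld modular curves $X_0(\fm\fp)$ whose cusp $\infty$ has the classical gap sequence.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $X$ be a smooth projective curve of genus $g\geq 2$ in characteristic $0$. At a point $P$, the nonzero regular differentials of $X$ vanish to exactly $g$ different orders $n_1-1<\dots<n_g-1$. The $n_i$ are the \emph{gaps} at $P$, and $P$ is a \emph{Weierstrass point} if its \emph{weight} $\wt(P)=\sum_i(n_i-i)$ is positive. The weights add up to $g^3-g$.

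When $X$ is a modular curve, these intrinsically defined points single out finitely many elliptic curves, and one would like to know which. Ogg \cite{ogg} discovered a link with supersingular reduction at $p$ for the curves $X_0(pM)$ such that $p\nmid M$ and $X_0(M)$ has genus zero. Using the modular Wronskian studied by Rohrlich \cite{rohrlich}, Ahlgren and Ono \cite{ao} made the link exact for $M=1$:
\begin{equation}\label{E:ao}
\prod_{P\in Y_0(p)}(T-j(P))^{\wt(P)}\equiv\prod_{E/\overline{\F}_p\text{ supersingular}}(T-j(E))^{g(g-1)}\pmod p .
\end{equation}
El-Guindy \cite{elguindy} extended their work to squarefree $M$ with $X_0(M)$ of genus zero. For Drinfeld modular curves of prime level, Baker \cite{baker} obtained the counterpart of Ogg's theorem, and Vincent \cite{vincent} proved in odd characteristic that every supersingular invariant comes from a Weierstrass point.

In all of these cases the curve reduces to two projective lines, and the differentials restrict to a complete linear system on each. For a general level the components of the reduction have large genus, and the Wronskian may vanish identically on them. We show that the link with supersingular curves nevertheless persists at every prime dividing the level.

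Let $X$ be $X_0(N)$ or $X(N)$. Write $N=p^rM$ with $r\geq1$ and $p\nmid M$, and let $X_M$ be $X_0(M)$ or $X(M)$ accordingly. By a \emph{supersingular point} we mean a supersingular point $x$ of $X_M(\overline{\F}_p)$. A point of $X(\C_p)$ \emph{reduces to $x$} if its image in $X_M$ does.

\begin{theorem}\label{T:main}
There is an absolute constant $N_0$ with the following property. If $N\geq N_0$, if $X$ is $X_0(N)$ or $X(N)$, and if $p$ is any prime dividing $N$, then every supersingular point is the reduction of a Weierstrass point of $X$.
\end{theorem}

This follows from a count. Let $\wt(x)$ be the sum of the weights of the points reducing to $x$. Let $e_x$ be the order of $\Aut(x)/\{\pm1\}$, level structures being taken up to sign, and let $m$ be the probability measure on the supersingular points for which $m(x)$ is proportional to $1/e_x$. Put
\begin{equation*}
\theta=\begin{cases}
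\dfrac{p-1}{p+1}&\text{if $X=X_0(N)$ and $r$ is odd,}\\[2ex]
\dfrac{p-1}{2p}&\text{if $X=X_0(N)$ and $r$ is even, or if $X=X(N)$.}
\end{cases}
\end{equation*}

\begin{theorem}\label{T:count}
For every $\varepsilon>0$ there is $N_0(\varepsilon)$ such that, for all $N\geq N_0(\varepsilon)$, all primes $p\mid N$ and all supersingular points $x$,
\begin{equation*}
\wt(x)\geq(\theta-\varepsilon)\,m(x)\,(g^3-g).
\end{equation*}
\end{theorem}

Thus at each prime dividing $N$, including $2$ and $3$, a proportion at least $\frac14-o(1)$ of the Weierstrass points, counted with weight, is supersingular. When $\theta$ is close to $1$ the lower bounds nearly exhaust the total weight, and we obtain an asymptotic form of \eqref{E:ao} that is uniform in $M$.

\begin{corollary}\label{C:ao}
Let $X=X_0(N)$, where $p$ divides $N$ to an odd power. As $p\to\infty$, uniformly in $N$,
\begin{equation*}
\sum_x\left|\frac{\wt(x)}{g^3-g}-m(x)\right|\longrightarrow0 .
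\end{equation*}
In particular, as $N\to\infty$ through squarefree integers, almost all Weierstrass points of $X_0(N)$, counted with weight, are supersingular at the largest prime factor of $N$.
\end{corollary}

The method also applies in the setting of \cite{vincent}, under a hypothesis on the cusp. There the weight of a point is the order of vanishing of the Wronskian.

\begin{theorem}\label{T:drinfeld}
Let $q$ be any prime power, and let $\fn=\fm\fp$ be an ideal of $\F_q[T]$ with $\fp$ prime and $\fp\nmid\fm$. Suppose that $X_0(\fn)$ has genus $g\geq2$ and gap sequence $(1,\dots,g)$ at the cusp $\infty$. Then every supersingular point $x$ of $X_0(\fm)$ modulo $\fp$ satisfies
\begin{equation*}
\wt(x)\geq g(g-1)-\sqrt{8g^3(2+\log_qg)/\deg\fp}.
\end{equation*}
The hypothesis on the cusp holds if $\fn=\mathfrak{al}$ with $\deg\mathfrak a\leq2$ and $\mathfrak l$ a prime not dividing $\mathfrak a$.
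\end{theorem}

For example, this applies to $X_0(T\mathfrak l)$ modulo $T$, whose two components have unbounded genus.

\begin{remark}
For fixed $p$ we prove only lower bounds. When $r=1$, the constant $\theta$ is asymptotically the toric rank of $J_0(N)$ at $p$ divided by $g$. We expect it to be the exact proportion, but do not prove this. The hypothesis in Theorem \ref{T:drinfeld} is discussed in Remark \ref{R:charp}.
\end{remark}

The proof avoids computing the Wronskian $W$ modulo $p$. We bound only the power of $p$ dividing its expansions at the cusps, by a global argument that combines the product formula, Bost's lower bound for the Faltings height, and an analytic estimate for forms of weight one. We then show that $W$ is much smaller in the middle of each supersingular residue class than this bound allows on the boundary, which forces $W$ to have many zeros in the class.

Several of the ingredients have precedents. Taking the norm of $W$ to a lower level is the device of \cite{ao,vincent}. That a node should absorb weight $g(g-1)$ is known over $\C$ from Widland and Lax \cite{wl}. Slopes of Wronskians on annuli are studied by Amini \cite{amini} and by Amini, Gierczak and Richman \cite{agr}, whose formula for an individual slope requires residue characteristic zero or consecutive orders. The vertical part of the Wronskian is studied by de Jong \cite{dejong}. The Faltings height of $J_0(N)$ is compared with lattices of cusp forms by Ullmo \cite{ullmo}.

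The paper is organized as follows. Section \ref{S:local} contains the estimates that hold on any curve over a non-archimedean field, and Section \ref{S:setting} collects what we need about modular curves. In Section \ref{S:gaps} we show that the gap sequence at a cusp is close to $(1,\dots,g)$. Section \ref{S:wronskian} bounds the power of $p$ dividing $W$. Theorems \ref{T:main} and \ref{T:count} and Corollary \ref{C:ao} are proved in Section \ref{S:proof}, and Theorem \ref{T:drinfeld} in Section \ref{S:drinfeld}. The letter $C$ denotes absolute constants, and $o(\cdot)$ refers to $N\to\infty$, uniformly in all other data.

\section{Weierstrass points over a non-archimedean field}\label{S:local}

In this section $X$ is a smooth projective geometrically connected curve of genus $g\geq2$ over a non-archimedean local field. We work over the completed algebraic closure, with valuation $v$ and valuation ring $\cO$. We assume that the gap sequence at a general point is $(1,\dots,g)$, which is automatic in characteristic $0$.

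Let $\omega_i=f_i\,dy$ be a basis of the regular differentials, where $y$ is a separating variable, and let $D^{(j)}$ be the Hasse derivatives with respect to $y$. Put $\kappa=g(g+1)/2$. The \emph{Wronskian}
\begin{equation*}
W=\det\big(D^{(j)}f_i\big)_{1\leq i\leq g,\ 0\leq j<g}\,(dy)^{\kappa}
\end{equation*}
does not depend on $y$, and its divisor is $\sum\wt(P)P$; see \cite{sv}. If we write $\omega_i=h_i\,dy/y$, then for arbitrary integers $b_0,\dots,b_{g-1}$,
\begin{equation}\label{E:twist}
W=\det\big(y^{\,j-b_j}D^{(j)}(y^{b_j}h_i)\big)\,(dy/y)^{\kappa}.
\end{equation}
Indeed, by the Leibniz rule, column $j$ of this matrix is $(y^{j+1}D^{(j)}f_i)_i$ plus a combination of the columns $(D^{(j')}f_i)_i$ with $j'<j$. These formulas remain valid for an analytic coordinate $y$ on a disc or annulus mapping to $X$.

A regular differential is \emph{integral} if it extends to a section of the relative dualizing sheaf of a semistable model over $\cO$. The integral differentials form a lattice that is independent of the model. \emph{We always form $W$ from a basis of this lattice.} Then $W$ is well defined up to a unit, and automorphisms of $X$ multiply it by units.

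For a Laurent series $h=\sum a_ny^n$ we write $v_s(h)=\inf_n(v(a_n)+ns)$, and we extend $v_s$ to quotients. If $h\neq0$ is analytic on an annulus, then $s\mapsto v_s(h)$ is concave and piecewise linear, and the total drop of its slope is the number of zeros of $h$. If $h$ is analytic on the open unit disc, its number of zeros is the slope at $s=0^+$.

\begin{lemma}\label{L:schwarz}
Let $\varphi$ be an analytic map from a circle $\{v(y)=s\}$, $s\in\Q$, to $X$. If $\omega$ is integral and $\varphi^*\omega=h\,dy/y$, then $v_s(h)\geq0$.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is not constant, so that $v_s$ induces a valuation on the function field of $X$. After a finite extension, choose a regular semistable model whose special fiber has smooth components. The valuation has a center on this model. Let $R$ be the local ring at the center, so that $v_s\geq0$ on $R$. The dualizing sheaf is generated there by $du$ or by $du/u$ for some $u\in R$. The operator $y\,d/dy$ does not lower $v_s$ on Laurent series, and hence does not lower it on their quotients. So both $du$ and $du/u$ are multiples of $dy/y$ by functions with $v_s\geq0$.
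\end{proof}

\begin{corollary}\label{C:disc}
Under any analytic map from the open unit disc $\{v(\xi)>0\}$ to $X$, integral differentials pull back to $\cO[[\xi]]\,d\xi$, and $W$ pulls back to $\cO[[\xi]]\,(d\xi)^\kappa$.
\end{corollary}

\begin{proof}
Let $s\to0^+$ in Lemma \ref{L:schwarz}, and note that Hasse derivatives preserve $\cO[[\xi]]$.
\end{proof}

On an annulus, the freedom in \eqref{E:twist} gives more.

\begin{proposition}\label{P:annulus}
Let $\{0<v(y)<L\}$ be an open annulus in $X$, and put $\psi(s)=v_s\big(W/(dy/y)^\kappa\big)$. Then
\begin{equation}\label{E:parabola}
\psi(s)\geq\binom g2\,s\,(1-s/L)\qquad(0<s<L).
\end{equation}
If $\psi(0^+)\leq a$ and $\psi(L^-)\leq a$, then the Weierstrass points in the annulus have total weight at least
\begin{equation*}
g(g-1)-\sqrt{8\,a\,g(g-1)/L}.
\end{equation*}
\end{proposition}

\begin{proof}
Write $h_i=\sum a_{i,n}y^n$. Applying Lemma \ref{L:schwarz} near the two ends gives $v(a_{i,n})\geq0$ and $v(a_{i,n})\geq-nL$. Therefore
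\begin{equation}\label{E:terms}
v_s(a_{i,n}y^n)\geq\max\big(ns,\,-n(L-s)\big).
\end{equation}
Fix $s$ and take $b_j=\lfloor js/L\rfloor$ in \eqref{E:twist}. The entries of column $j$ are
\begin{equation*}
\sum_n\binom{n+b_j}{j}a_{i,n}y^n .
\end{equation*}
The binomial coefficient is an integer, and it vanishes when $0\leq n+b_j<j$. In each remaining term, either $n\geq j-b_j\geq j(1-s/L)$ or $-n\geq b_j+1>js/L$. In both cases \eqref{E:terms} shows that the term has $v_s\geq js(1-s/L)$. Summing over $j$ proves \eqref{E:parabola}.

Put $G=\binom g2$. By concavity and \eqref{E:parabola}, for $0<s<L$ we have
\begin{equation*}
\psi'(0^+)\geq\frac{\psi(s)-a}{s}\geq G-\frac{Gs}{L}-\frac as ,
\end{equation*}
and the same bound holds for $-\psi'(L^-)$. The number of zeros is the sum of these two slopes. If $0<a<GL$, take $s=\sqrt{aL/G}$. If $a=0$, let $s\to0$. If $a\geq GL$, the asserted bound is negative.
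\end{proof}

\section{The modular setting}\label{S:setting}

From now until Section \ref{S:drinfeld}, $X$ is $X_0(N)$ or $X(N)$, and $v$ is the valuation of $\C_p$ with $v(p)=1$. Let $\mu$ and $\mu_M$ be the degrees of $X$ and $X_M$ over the $j$-line. The standard genus formulas \cite[Chapter 1]{shimura} show that $g=\mu/12+o(\mu)$ and that $X$ has $o(\mu)$ cusps. By the Eichler--Deuring mass formula,
\begin{equation}\label{E:mass}
m(x)=\frac{12}{(p-1)\,\mu_M\,e_x}.
\end{equation}

\subsection{A covering of modular curves}
We attach to $X$ an integer $k$ and a covering $X\to X'$ of degree $d$.
\begin{itemize}
\item \emph{The even case.} If $X=X(N)$, let $k=r$. If $X=X_0(N)$ with $r$ even, let $k=r/2$. In both situations $X'=X_M$, so that $\mu=d\mu_M$.
\item \emph{The odd case.} If $X=X_0(N)$ with $r=2k+1$, let $X'=X_0(Mp)$, so that $\mu=d(p+1)\mu_M$.
\end{itemize}
For $X(N)$ the covering is the natural one. A point of $Y_0(N)$ is a chain $E_0\to\dots\to E_r$ of $p$-isogenies with cyclic composite, together with a structure of level $M$. We send it to the \emph{middle} of the chain, namely to $E_k$ in the even case and to $E_k\to E_{k+1}$ in the odd case. In the odd case the Atkin--Lehner involution at $p$ reverses the chain, so it lies above the corresponding involution of $X'$.

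We will label supersingular points by the reduction of $E_k$ rather than of $E_0$. The two labels differ by a power of Frobenius, which permutes the supersingular points and preserves $e_x$, so this does not affect our statements.

\subsection{Expansions at the cusps}\label{S:cusps}
After the substitution $z\mapsto p^kz$, the covering $X_0(N)\to X'$ corresponds to the inclusion of
\begin{equation*}
\Gamma=\Gamma_0(Mp^{r-k})\cap\Gamma^0(p^k)\qquad\text{in}\qquad\Gamma'=\Gamma_0(Mp^{r-2k}).
\end{equation*}
If $\gamma\in\Gamma'$ has first column $(\alpha,\beta)$, then $\gamma\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)\gamma^{-1}$ has off-diagonal entries $\alpha^2n$ and $-\beta^2n$. It therefore lies in $\Gamma$ exactly when $p^k\mid n$. For $X(N)$, with $\Gamma=\pm\Gamma(N)$, all widths equal $N$. So in every case:
\begin{equation}\label{E:width}
\text{each cusp $c$ of $X$ above the cusp $\infty$ of $X'$ has width $w_c$ with $v(w_c)=k$.}
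\end{equation}
At such a cusp we use the parameter $t=q^{1/w_c}$, where $q=e^{2\pi iz}$. For every prime $\ell$, the Tate curve turns $t$ into the coordinate of an $\ell$-adic open unit disc mapping to $X$ \cite{dr,km}.

We give $X$ the model over $\Q$ whose differentials are the cusp forms with rational expansions at $\infty$. Let $f$ be such a form and let $\gamma\in\Sl_2(\Z)$. Then $f|_2\gamma$ has coefficients in $\Q(\zeta_N)$, and the automorphism $\zeta_N\mapsto\zeta_N^n$ carries it to $f|_2\gamma_n$, where $\gamma_n\in\Sl_2(\Z)$ is congruent modulo $N$ to $\operatorname{diag}(1,n)^{-1}\gamma\operatorname{diag}(1,n)$; see \cite[Chapter 6]{shimura}. For $X_0(N)$, each cusp in \eqref{E:width} is $\gamma\infty$ for some $\gamma\in\Gamma'\cap\Gamma(M)$. Hence the expansions there have coefficients in $\Q(\zeta_{p^r})$, and their conjugates are expansions at cusps of the same kind.

\subsection{Supersingular residue classes}\label{S:ss}
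We use the following facts from \cite[Chapters V and VI]{dr} and \cite[Chapters 12 and 13]{km}. The curve $X_M$ has good reduction at $p$. The curve $X_0(Mp)$ reduces to two copies of $X_0(M)$, which cross at the supersingular points and are exchanged by the Atkin--Lehner involution. Its residue class at $x$ is an open annulus of length $e_x\geq1$.

Let $Z$ be the component of the reduction of $X'$ that contains $\infty$, and let $v_Z$ be the associated valuation of $\C_p(X')$. It is the limit of the valuations $v_s$ as one approaches $Z$ from within any adjacent residue disc or annulus. The function $j$ is a separating variable on $Z$.

Fix $x$, and write $\mathbb W$ for the Witt vectors of $\overline{\F}_p$. The universal deformation ring of $x$ is $\mathbb W[[\tau]]$, where $\tau$ lifts the Hasse invariant. With a $p$-isogeny $E\to E'$ added, it is $\mathbb W[[y,y']]/(yy'-p)$. On the two branches modulo $p$, each of the Hasse invariants of $E$ and $E'$ vanishes to the orders $1$ and $p$, in some order. In particular both have valuation $1/2$ where $v(y)=1/2$. Define a space $B$, and a nowhere vanishing differential $\delta$ on it, by
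\begin{align*}
B&=\{v(\tau)>0\},&\delta&=d\tau&&\text{in the even case,}\\
B&=\{0<v(y)<1\},&\delta&=dy/y&&\text{in the odd case,}
\end{align*}
where $y$ is the coordinate on the branch lying over $Z$. The residue class of $x$ in $X'$ is the quotient of $B$ by $\Aut(x)/\{\pm1\}$. Under the Kodaira--Spencer isomorphism, $dj$ corresponds to $-E_4^2E_6/\Delta$, which is not zero modulo $p$. Hence
\begin{equation}\label{E:dj}
\lim_{s\to0^+}v_s(dj/\delta)=0 .
\end{equation}

Suppose that $k\geq1$. Adding the rest of the level structure gives a finite \'etale covering $U\to B$ of degree $d$. It splits over any disc on which $E[p^k]$, and in the odd case also $E'[p^k]$, is constant. The set of points of $X$ reducing to $x$ is the quotient of $U$ by $\Aut(x)/\{\pm1\}$.

This set contains no elliptic point. Indeed $X(N)$ has none. An elliptic point of $X_0(N)$ with $p^2\mid N$ yields a ring homomorphism from $\Z[i]$ or $\Z[\zeta_3]$ to $\Z/p^2$, so $p$ splits in that ring and the reduction is ordinary. Therefore $U\to X$ is \'etale, of degree $e_x$ onto its image.

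\subsection{Discs on which the torsion is constant}
Let $\mathcal F$ be the formal group of $E$ or $E'$. Over the deformation ring we may write
\begin{equation*}
[p](T)=pP(T)+Q(T^p),\qquad P(T)=T+\cdots,\quad Q(0)=0 .
\end{equation*}

\begin{lemma}\label{L:split}
Let $k\geq1$. The covering $U\to B$ splits over each of the following discs:
\begin{enumerate}
\item in the even case, $\{v(\tau-\tau_0)>k-\frac1{p+1}\}$, where $v(\tau_0)=\frac p{p+1}$;
\item in the odd case, $\{v(y-y_0)>k\}$, where $v(y_0)=\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize the disc by $\tau=\tau_0+\lambda\xi$ or $y=y_0+\lambda\xi$, with $v(\xi)>0$. Every element of the deformation ring becomes a series in $\cO[[\xi]]$ that is constant modulo $\lambda\xi$. In the odd case this holds for $y'=p/y$ because $v(y_0^2)=1$.

Let $\alpha$ and $\beta$ be the least and the greatest valuation of a nonzero $p$-torsion point of $\mathcal F$ at $\xi=0$. The Newton polygon of $[p]$ (see \cite[Chapter 3]{katz}) gives $\alpha=\beta=\frac1{p^2-1}$ in case (1), and $p\alpha=\beta=\frac1{2(p-1)}$ in case (2). In both cases
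\begin{equation}\label{E:radius}
v(\lambda)=k+\beta-p\alpha\qquad\text{and}\qquad p\alpha\leq1 .
\end{equation}

Choose $\varpi$ with $v(\varpi)=\beta$. The series $[p](\varpi T)/(p\varpi)=T+\cdots$ has integral coefficients at $\xi=0$, by the definition of $\beta$. It then has coefficients in $\cO[[\xi]]$, since
\begin{equation*}
v(\lambda)+(p-1)\beta-1=k-1+p(\beta-\alpha)\geq0 .
\end{equation*}
The same is true of its compositional inverse. So, putting $I_n=p^{k-n}\varpi\xi\,\cO[[\xi]]$, we find that $[p]$ maps $I_n$ onto $I_{n-1}$ for $1\leq n\leq k$.

Now let $t_k$ be a point of exact order $p^k$ at $\xi=0$, and let $t_n$ be its multiple by $p^{k-n}$ in that fiber, so that $t_0=0$. Regard the $t_n$ as constant series. Then $[p](t_n)-t_{n-1}$ is divisible by $\lambda\xi$. For $n=1$ it is divisible by a further constant of valuation $p\alpha$. By \eqref{E:radius}, it lies in $I_{n-1}$ for all $1\leq n\leq k$. Starting from $\epsilon_0=0$, we can therefore solve successively
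\begin{equation*}
[p](\epsilon_n)=\epsilon_{n-1}+_{\mathcal F}\big(t_{n-1}-_{\mathcal F}[p](t_n)\big),\qquad\epsilon_n\in I_n .
\end{equation*}
Then $t_k+_{\mathcal F}\epsilon_k$ is a $p^k$-torsion section over the whole disc that passes through $t_k$. Since the reduction is supersingular, all the $p^k$-torsion lies in $\mathcal F$. It is generated by points of exact order $p^k$, so it is constant on the disc.
\end{proof}

\section{The gap sequence at the cusps}\label{S:gaps}

Cusps are often Weierstrass points. Whether this can happen on $X_0(N)$ for squarefree $N$ is an old question of Atkin \cite{atkin}; see \cite{ogg,amr}. We need much less than an answer.

\begin{proposition}\label{P:gaps}
At any cusp $c$ of $X$, the number $\nu$ of gaps larger than $g$ is $o(g)$.
\end{proposition}

\begin{proof}
We divide by a form of weight one whose zeros all lie at $c$, and then use a limit multiplicity argument in the style of DeGeorge and Wallach \cite{dw}. In this proof only, $\Gamma$ is $\Gamma_0(N)$ or $\pm\Gamma(N)$, and $w_b$ is the width of a cusp $b$ for this group. Thus $\sum w_b=\mu$.

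Fix $\varepsilon>0$. Let $V$ be the space of cusp forms of weight $2$ whose order, in the local parameter, is at least $\mu/12+\varepsilon w_c$ at $c$ and at least $\varepsilon w_b$ at each other cusp $b$. The forms of order greater than $g$ at $c$ make up a space of dimension $\nu$. Counting the extra conditions gives
\begin{equation*}
\nu\leq\dim V+\varepsilon\mu+o(\mu).
\end{equation*}
It therefore suffices to prove that $\dim V=o(\mu)$ for fixed $\varepsilon$.

The square of Dedekind's $\eta$ has order $w_b/12$ at $b$. Any real divisor of degree zero on $X$ is the divisor of logarithmic singularities of a harmonic function. Hence there is a nowhere vanishing holomorphic function $u$ on the upper half-plane such that $\im z\,|u|^2$ is $\Gamma$-invariant, and such that $u$ has order $\mu/12$ at $c$ and order $0$ at the other cusps. For $f\in V$, the function $\rho_f=\im z\,|f/u|^2$ is $\Gamma$-invariant. We give $V$ the Hilbert norm $\|f\|^2=\int_X\rho_f$, where the integral is with respect to hyperbolic area.

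At each cusp $b$, the weight one form $f/u$ has an expansion $\sum a_\lambda e^{2\pi i\lambda z}$, in which $\lambda$ runs through a coset of $w_b^{-1}\Z$ and $\lambda\geq\varepsilon$. By Parseval's identity, the mass of $\rho_f$ above height $Y$ at that cusp is at most $e^{-4\pi\varepsilon(Y-1)}$ times its mass above height $1$. The regions above height $1$ are disjoint in $X$. So there is $Y=Y(\varepsilon)$ such that the part $X_Y$ of $X$ below height $Y$ carries at least half of the mass of every $\rho_f$. Summing over an orthonormal basis, we get
\begin{equation}\label{E:bergman}
\dim V\leq2\int_{X_Y}\ \sup_{\|f\|\leq1}\rho_f(z).
\end{equation}

In a disc coordinate $\zeta$ centered at $z$ we have $\rho_f=(1-|\zeta|^2)|H(\zeta)|^2$ with $H$ holomorphic. By the mean value inequality, the integral of $\rho_f$ over the hyperbolic ball of radius $R$ about $z$ is at least $I(R)\rho_f(z)$, where
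\begin{equation*}
I(R)=\int_0^{\tanh(R/2)}\frac{8\pi s\,ds}{1-s^2}\longrightarrow\infty\qquad(R\to\infty).
\end{equation*}
This ball covers $X$ at most $n_R(z)$ times, where $n_R(z)$ counts the elements of $\Gamma/\{\pm1\}$ that move $z$ by at most $2R$. So the integrand in \eqref{E:bergman} is at most $n_R(z)/I(R)$.

Let $S$ be the finite set of nontrivial elements of $\operatorname{PSL}_2(\Z)$ that move some point of the standard fundamental domain, truncated at height $Y$, by at most $2R$. Let $\operatorname{Fix}(\gamma)$ be the number of fixed points of $\gamma$ on $\Gamma\backslash\Sl_2(\Z)$. Then
\begin{equation*}
\int_{X_Y}n_R\leq\frac\pi3\Big(\mu+\sum_{\gamma\in S}\operatorname{Fix}(\gamma)\Big).
\end{equation*}
For $X(N)$ and $\gamma\in S$, we have $\operatorname{Fix}(\gamma)=0$ once $N$ is large. For $X_0(N)$, the fixed points are the zeros in $\mathbb P^1(\Z/N)$ of a nonzero binary quadratic form that depends only on $\gamma$. The proportion of such zeros modulo a prime power tends to $0$ as the prime power grows, and a large $N$ is divisible by a large prime power. So $\operatorname{Fix}(\gamma)=o(\mu)$.

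We conclude that $\dim V\leq\big(\frac{2\pi}{3I(R)}+o(1)\big)\mu$ for every fixed $R$, and the result follows.
\end{proof}

\section{The modular Wronskian}\label{S:wronskian}

Let $W$ be the Wronskian of $X$ over $\C_p$, normalized as in Section \ref{S:local}. For a cusp $c$ as in \eqref{E:width}, let $a_c$ be the infimum of the valuations of the coefficients of the series $W/(dt/t)^\kappa$ at $c$. Let $a$ be the largest of the $a_c$.

\begin{theorem}\label{T:content}
We have
\begin{equation*}
a\leq Cg\log g+\frac{o(g^2)}{p-1}.
\end{equation*}
In particular $a=o(g^2)$, and in the even case $(p+1)a=o(g^2)$.
\end{theorem}

\begin{proof}
The automorphisms of $X(N)$ permute its cusps transitively, so for that curve we may take $c=\infty$. In every case, then, rational differentials have expansions at $c$ over $K=\Q(\zeta_{p^r})$.

Let $n_1<\dots<n_g\leq2g-1$ be the gaps at $c$. For a basis $\omega_i=\sum_{n\geq1}a_i(n)t^n\,dt/t$, put $\mathcal D=\det(a_i(n_j))\neq0$. Pass to an echelon basis and apply \eqref{E:twist} with all $b_j=0$. This shows that the leading coefficient of the Wronskian of the $\omega_i$ is
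\begin{equation}\label{E:lead}
\mathcal D\cdot\mathcal V,\qquad\text{where}\quad\mathcal V=\det\left(\binom{n_i}{j-1}\right)_{1\leq i,j\leq g}=\prod_{i<j}\frac{n_j-n_i}{j-i}.
\end{equation}
Hence $a_c\leq v(\mathcal D)+v(\mathcal V)$, where $\mathcal D$ is computed from a basis of the integral lattice at $p$.

\smallskip
\noindent\underline{The factor $\mathcal V$.}
Let $\nu$ be as in Proposition \ref{P:gaps}. The product of the differences between gaps in $[1,g]$ divides $\prod_{i<j}(j-i)$. For each of the $\nu$ remaining gaps $n$, the product of its differences with all the other gaps divides $(n-1)!\,(2g-n)!$, and so divides $(2g)!$. Therefore
\begin{equation*}
v(\mathcal V)\leq\frac{2g\nu}{p-1}=\frac{o(g^2)}{p-1}.
\end{equation*}

\noindent\underline{The factor $\mathcal D$.}
Let $\ell\leq\infty$ be a place of $\Q$ and let $\sigma\colon K\to\C_\ell$ be an embedding. Let $\mathcal D_\sigma$ be the absolute value of the determinant at the cusp $\sigma c$, computed from a basis of the integral lattice if $\ell<\infty$, and from an orthonormal basis for $\frac i2\int_X\omega\wedge\overline\omega$ if $\ell=\infty$. In terms of one rational basis,
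\begin{equation*}
\mathcal D_\sigma=|\sigma\mathcal D|_\ell\,/\,\|\omega_1\wedge\dots\wedge\omega_g\|_\ell ,
\end{equation*}
where the norms are those defined by these lattices and this inner product. The sum $-\sum_\ell\log\|\omega_1\wedge\dots\wedge\omega_g\|_\ell$ is the stable Faltings height $h_F$ of the Jacobian of $X$. The product formula therefore gives
\begin{equation}\label{E:product}
\sum_{\ell\leq\infty}\frac1{[K:\Q]}\sum_{\sigma\colon K\to\C_\ell}\log\mathcal D_\sigma=h_F\geq-Cg .
\end{equation}
The last inequality is Bost's theorem that a $g$-dimensional abelian variety over $\overline\Q$ has stable Faltings height at least $-Cg$; see the appendix of \cite{gr}.

At finite places $\mathcal D_\sigma\leq1$, by Corollary \ref{C:disc} applied to the Tate disc.

At the infinite place, the disc $\{|t|<e^{-2\pi Y/w_c}\}$ covers $X$ at most $1+10/Y$ times. Indeed, for any $z$, at most that many cosets $\gamma$ of the stabilizer of $\infty$ in $\Sl_2(\Z)$ satisfy $\im\gamma z>Y$ \cite[Lemma 2.10]{iwaniec}. Integrating a differential of norm $1$ over this disc gives
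\begin{equation*}
\frac{\pi|a(n)|^2}{n}\,e^{-4\pi nY/w_c}\leq1+\frac{10}Y .
\end{equation*}
With $Y=1/n$, we see that the linear form $a(n)$ has norm at most $Cn$. By Hadamard's inequality, $\mathcal D_\sigma\leq(Cg)^g$.

Finally, $K$ has only one place above $p$, so $\mathcal D_\sigma$ does not depend on $\sigma$ when $\ell=p$. Thus \eqref{E:product} yields $v(\mathcal D)\log p\leq g\log(Cg)+Cg$ for a basis of the integral lattice at $p$. This proves the first assertion.

In the even case $p^2\leq Cg$, so $(p+1)g\log g=o(g^2)$. This gives the last assertion.
\end{proof}

We now pass to $X'$. Regard $j$ as a function on $X$ through the covering $X\to X'$, and put
\begin{equation*}
\mathcal W=\Nm_{X/X'}\big(W/(dj)^\kappa\big)\in\C_p(X').
\end{equation*}

\begin{corollary}\label{C:norm}
We have $v_Z(\mathcal W)\leq d(a-\kappa k)$.
\end{corollary}

\begin{proof}
We compute $v_Z$ on the residue disc of $\infty$. There $\mathcal W$ is a product of $d$ expansions of $W/(dj)^\kappa$ at cusps above $\infty$. At such a cusp,
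\begin{equation*}
dj=w_c\,(-q^{-1}+\cdots)\,dt/t,
\end{equation*}
and the series in parentheses has integer coefficients. By \eqref{E:width}, the valuation $v_s$ of the corresponding factor tends to $a_c-\kappa k$ as $s\to0^+$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:count}]
By \eqref{E:mass} and $\mu=(12+o(1))g$, we must prove that
\begin{equation}\label{E:goal}
e_x\wt(x)\geq(1-o(1))\cdot
\begin{cases}
dg^2/(2p)&\text{in the even case,}\\
dg^2&\text{in the odd case.}
\end{cases}
\end{equation}

\noindent\underline{The case $k=0$.}
Here $X=X'=X_0(Mp)$ and $d=1$. The points reducing to $x$ form an annulus of length at least $1$, and we use the notation of Proposition \ref{P:annulus} for it. Since $j$ is a separating variable on $Z$, the limit of $\psi$ at the end adjacent to $Z$ is $v_Z(\mathcal W)\leq a$. This holds for every $x$, so the Atkin--Lehner involution gives the same bound at the other end. Proposition \ref{P:annulus} and Theorem \ref{T:content} give
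\begin{equation*}
\wt(x)\geq g(g-1)-g\sqrt{8a}=(1-o(1))g^2 .
\end{equation*}

Now suppose that $k\geq1$, and use the notation of Section \ref{S:ss}. Consider the analytic function
\begin{equation*}
\Phi=\Nm_{U/B}(W/\delta^\kappa)=\mathcal W\cdot(dj/\delta)^{\kappa d}
\end{equation*}
on $B$. Both $U\to B$ and $U\to X$ are \'etale, so $\Phi$ has exactly $e_x\wt(x)$ zeros. By \eqref{E:dj} and Corollary \ref{C:norm},
\begin{equation}\label{E:boundary}
\lim_{s\to0^+}v_s(\Phi)\leq d(a-\kappa k).
\end{equation}

\noindent\underline{The even case.}
Let $s_0=p/(p+1)$, and let $v(\tau_0)=s_0$. By Lemma \ref{L:split}, each of the $d$ points of $U$ above $\tau_0$ is the center of an open unit disc with coordinate $(\tau-\tau_0)/\lambda$, where $v(\lambda)=k-\frac1{p+1}$. By Corollary \ref{C:disc}, the function $W/(d\tau)^\kappa$ has valuation at least $-\kappa v(\lambda)$ at each of these points. As $\tau_0$ is arbitrary on its circle,
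\begin{equation*}
v_{s_0}(\Phi)\geq d\Big(\frac\kappa{p+1}-\kappa k\Big).
\end{equation*}
Comparing with \eqref{E:boundary} and using concavity, we obtain
\begin{equation*}
e_x\wt(x)\geq\frac d{s_0}\Big(\frac\kappa{p+1}-a\Big)=\frac dp\big(\kappa-(p+1)a\big).
\end{equation*}
By Theorem \ref{T:content}, this gives \eqref{E:goal}.

\smallskip
\noindent\underline{The odd case with $k\geq1$.}
The Atkin--Lehner involution identifies the deformation ring at $x$ with that at another supersingular point, exchanging the two branches. It is compatible with the coverings $U$, and it preserves $W$ and $\delta$ up to units. So the bound \eqref{E:boundary} also holds as $s\to1^-$.

At a point of $U$ with $v(y)=1/2$, Lemma \ref{L:split} and Corollary \ref{C:disc} show that $W/(dy)^\kappa$ has valuation at least $-\kappa k$. Since $\delta=dy/y$, it follows that
\begin{equation*}
v_{1/2}(\Phi)\geq d(\kappa/2-\kappa k).
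\end{equation*}
By concavity, the slope of $v_s(\Phi)$ is at least $d(\kappa-2a)$ at $0^+$ and at most $-d(\kappa-2a)$ at $1^-$. Hence
\begin{equation*}
e_x\wt(x)\geq2d(\kappa-2a),
\end{equation*}
and Theorem \ref{T:content} again gives \eqref{E:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We always have $\theta\geq1/4$, so it suffices to take $\varepsilon=1/8$ in Theorem \ref{T:count}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ao}]
Fix $\varepsilon>0$. Since $N\geq p$ and $\theta\to1$, Theorem \ref{T:count} shows that for large $p$ the numbers
\begin{equation*}
\frac{\wt(x)}{g^3-g}-(1-\varepsilon)m(x)
\end{equation*}
are all nonnegative. Their sum is at most $\varepsilon$, so the sum in the corollary is at most $2\varepsilon$. For the last assertion, note that the largest prime factor of a squarefree integer tends to infinity with the integer.
\end{proof}

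\section{The Drinfeld setting}\label{S:drinfeld}

In this section $q$ is a prime power, $A=\F_q[T]$, $K=\F_q(T)$ and $X=X_0(\fn)$. Let $\C_\infty$ be the completed algebraic closure of $K_\infty=\F_q(\!(1/T)\!)$, with $|T|=q$, and let $\Omega=\C_\infty-K_\infty$. Let $\rho$ be the Carlitz module, $e$ its exponential and $\tilde\pi$ its period.

We recall some standard facts \cite{gekelerhecke,gekeler}. The function $t=e(\tilde\pi z)^{1-q}$ is a $K$-rational parameter at the cusp $\infty$. At every finite place, the Tate--Drinfeld module makes $t$ the coordinate of an open unit disc mapping to $X$. Modulo $\fp$, the curve $X$ consists of two copies of $X_0(\fm)$, which cross at the supersingular points and are exchanged by an Atkin--Lehner involution. With $v(\fp)=1$, the supersingular residue classes are annuli of length at least $1$, and $t$ is a coordinate on the residue disc of $\infty$.

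\begin{proof}[Proof of Theorem \ref{T:drinfeld}]
The hypothesis implies that the gap sequence at a general point is $(1,\dots,g)$, so Section \ref{S:local} applies. It also gives $\mathcal V=1$ in \eqref{E:lead}. The leading coefficient of $W$ at $\infty$ is therefore $\mathcal D=\det(a_i(n))_{1\leq i,n\leq g}$.

For each place $w$ of $K$, let $\mathcal D_w$ be the normalized absolute value of this determinant for a basis of the integral lattice at $w$. As in \eqref{E:product}, the sum $\sum_w\log_q\mathcal D_w$ is the stable degree of the Hodge bundle of the Jacobian, which is nonnegative \cite[Chapter XI]{mb}. At finite places $\mathcal D_w\leq1$, by Corollary \ref{C:disc}. We claim that
\begin{equation}\label{E:infty}
\log_q\mathcal D_\infty\leq g(2+\log_qg).
\end{equation}

The coordinate $y=e(\tilde\pi z)$ identifies $A\backslash\Omega$ with $\C_\infty-J$, where $J=e(\tilde\pi K_\infty)$. The set $J$ is compact, it is stable under $\rho_T$, and it lies in $\{|y|\leq q^{1/(q-1)}\}$. An integral differential $\omega$ pulls back to $\C_\infty-J$, and for large $|y|$ it equals $\sum_{n\geq1}a(n)y^{-(q-1)n}\,dy/y$.

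For a polynomial $P$, let $R(P)$ be the coefficient of $dy/y$ in this expansion of $P\omega$. Choose a small radius in $q^{\Q}$ that is not the distance between two points of $J$, and cover $J$ by finitely many disjoint discs of that radius with centers in $J$. Their boundary circles avoid $J$. By the residue theorem, $R(P)$ is the sum of the residues of $P\omega$ along these circles. By Lemma \ref{L:schwarz}, each residue is bounded in absolute value by the supremum of $|P|$ on its circle. Letting the radius tend to $0$, we find that
\begin{equation*}
|R(P)|\leq\sup_J|P| .
\end{equation*}

For $1\leq n\leq g$, write $(q-1)n=\sum b_iq^i$ with $0\leq b_i<q$, and put $P_n=\prod_i\rho_{T^i}(y)^{b_i}$. There are at most $2+\log_qg$ digits, so
\begin{equation*}
\log_q\sup_J|P_n|\leq\frac{\sum b_i}{q-1}\leq2+\log_qg .
\end{equation*}
Since $P_n$ is monic of degree $(q-1)n$, the linear form $\omega\mapsto R(P_n)$ is $a(n)$ plus a combination of $a(1),\dots,a(n-1)$. So $\mathcal D$ can be computed from these linear forms, and \eqref{E:infty} follows.

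Consequently, at $\fp$ the leading coefficient of $W$ has valuation at most
\begin{equation*}
a=g(2+\log_qg)/\deg\fp .
\end{equation*}
Exactly as in the case $k=0$ of Section \ref{S:proof}, this number bounds $\psi$ at both ends of every supersingular annulus. Proposition \ref{P:annulus} now gives the stated inequality.

The last assertion is Ogg's argument \cite{ogg}; compare \cite[Section 5]{vincent}. If $\deg\mathfrak a\leq2$, then $X_0(\mathfrak a)$ has genus zero, so $X_0(\mathfrak{al})$ reduces modulo $\mathfrak l$ to two projective lines meeting in $g+1$ points. The regular differentials of this fiber restrict isomorphically to the sections of $\cO_{\mathbb P^1}(g-1)$ on the line containing $\infty$. Hence $\det(a_i(n))_{1\leq i,n\leq g}$ is a unit at $\mathfrak l$ for a basis of the integral lattice. In particular it is not zero, so the gaps at $\infty$ are $1,\dots,g$.
\end{proof}

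\begin{remark}\label{R:charp}
In characteristic $0$ the integer $\mathcal V$ in \eqref{E:lead} is never zero, and an approximate knowledge of the gaps was enough to bound its valuation. In positive characteristic $\mathcal V$ can vanish as soon as one gap is displaced, and then \eqref{E:lead} no longer gives the leading coefficient of $W$. This is why Theorem \ref{T:drinfeld} carries a hypothesis on the cusp while Theorem \ref{T:main} does not. We have not been able to remove it.
\end{remark}

\end{document}
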